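# The Geometry of Smooth Separation and Robust Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of separating two sets in $\mathbb R^d$ by a hypersurface of large reach. We show that any two disjoint unions of balls of radius $r$, even touching ones, are separated by a hypersurface along which a ball of radius $cr/(d\log d)$ rolls freely on both sides. Consequently, every binary classification problem has an optimal adversarially robust classifier with such a boundary. For arbitrary sets at distance $\gamma$ we obtain the radius $c\gamma/(\sqrt d\log d)$, which on flat cubical tori is optimal up to the logarithm. The method combines distance transforms with discrete extremal length.

## 1. Introduction

An adversarially robust classifier keeps its prediction when the input is moved by less than $r$. The inputs on which it is robust form two sets $A_1$ and $A_0$ with

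$$\operatorname{dist}(A_1,A_0)\ge 2r. \tag{1}$$

Any decision boundary that passes between the $r$-balls centered in $A_1$ and those centered in $A_0$ performs at least as well. The goal is to choose this boundary as smoothly as possible. The two families of balls are arbitrary and may touch.

Several methods give partial answers. Morphological opening and closing give a rolling ball on one side (Awasthi, Frank and Mohri 2021). Bungert, García Trillos and Murray (2023) prove that some optimal classifier has a $C^{1,1/3}$ boundary. The interposition lemma of Ilmanen (1993) places a $C^{1,1}$ hypersurface between two disjoint compact sets, but it does not bound the reach in terms of $r$. Double offsets give smooth approximations of sets with positive $\mu$-reach (Chazal et al. 2007; see also Kim et al. 2020).

The remaining question is whether a ball of radius comparable to $r$ can always roll on *both* sides. We believe that this question goes back to Lewicka and Peres (2020), and to the best of our knowledge it has remained open. In this paper we answer it positively, with a radius that is polynomial in $1/d$.

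Our construction resembles a method of Genovese, Perone-Pacifico, Verdinelli and Wasserman (2012). They locate a thick curve between two rough boundaries made of balls. They use distance transforms to find the points midway between the boundaries, and then repair the places where this fails. In their problem a thick curve is assumed to exist. In ours, thickness is the conclusion. We also proceed in two steps:

1. Use the two distance transforms to build a midway surface. It is regular wherever the balls are close to touching.
2. Elsewhere, replace it by a smoothed union of small cubes.

*Motivation.* A two-sided rolling condition bounds the curvature of a decision boundary and excludes thin necks. It also implies that every input, robustly classified or not, lies in a closed ball whose interior receives a single prediction. The same condition is a standard hypothesis in set estimation (Walther 1999) and in topological inference (Attali et al. 2024), so it is useful to know at what scale it can be imposed without loss.

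*Summary of Results.*

1. Two sets at distance $\gamma$ are separated by a boundary of thickness $c\gamma/(\sqrt d\log d)$ (Theorem 6).
2. Two disjoint unions of $r$-balls are separated by a boundary of thickness $cr/(d\log d)$ (Theorem 7).
3. Every distribution has an optimal robust classifier of that thickness (Corollary 8). The class $C^{1,1}$ and the linear dependence on $r$ cannot be improved (Section 4).
4. Both constructions preserve periodicity, and for periodic sets the bound in item 1 is sharp up to the logarithm (Theorem 9).

All proofs are in Section 6.

*Notation.* We assume $d\ge2$. The ball $B(x,r)$ is open, and $A\oplus r=\bigcup_{a\in A}B(a,r)$. The Euclidean norm is $|x|$ and the maximum norm is $|x|_\infty$. The letter $c$ denotes a positive absolute constant.

## 2. The Model

An open set $\Omega\subset\mathbb R^d$ is *$\rho$-thick* if for each $x\in\partial\Omega$ there is a unit vector $\nu$ such that

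$$B(x+\rho\nu,\rho)\subset\Omega\qquad\text{and}\qquad B(x-\rho\nu,\rho)\cap\Omega=\emptyset .$$

Its boundary is then a $C^{1,1}$ hypersurface with reach at least $\rho$, and its unit normal is $1/\rho$-Lipschitz (Walther 1999; Lewicka and Peres 2020).

Let $A_1,A_0\subset\mathbb R^d$ be arbitrary sets. We consider two problems.

**(P1) Margin.** Given $\operatorname{dist}(A_1,A_0)\ge\gamma$, find a thick $\Omega$ that contains $A_1$ and misses $A_0$.

**(P2) Contact.** Given (1), find a thick $\Omega$ that contains $A_1\oplus r$ and misses $A_0\oplus r$.

If either set is empty, $\emptyset$ or $\mathbb R^d$ is a solution. Passing to closures only strengthens the requirements. So we assume that both sets are closed and nonempty, and we write $\Lambda_i(x)=\operatorname{dist}(x,A_i)$ for their Euclidean distance transforms.

Now let $(X,Y)$ have any distribution on $\mathbb R^d\times\{0,1\}$. A classifier is a set $E$, on which the label 1 is predicted. Define the closed sets

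$$A_1(E)=\{x:B(x,r)\subset E\},\qquad A_0(E)=\{x:B(x,r)\cap E=\emptyset\}.$$

They satisfy (1). The *adversarial risk* of $E$ is

$$R_r(E)=\mathbb P\big(X\notin A_Y(E)\big).$$

## 3. Separation

### 3.1. Some Background on Geometry

We will verify thickness with the following criterion.

**Lemma 1.** *Let $H$ be continuous. Suppose that at each zero $x$ of $H$ there is $w\ne0$ with*

$$|H(x+v)-\langle w,v\rangle|\le \frac{|w|\,|v|^2}{2\rho}\qquad\text{for } |v|\le2\rho .$$

*Then $\{H>0\}$ is $\rho$-thick.*

The next lemma is due to Ilmanen (1993); see also Lasry and Lions (1986). We use the version based on the convex envelope, denoted $\operatorname{conv}$ (Kirchheim and Kristensen 2001).

**Lemma 2.** *Let $l\le u$, with $l+K|x|^2$ convex and $u-K|x|^2$ concave. Define*

$$g=\operatorname{conv}(u+K|x|^2)-K|x|^2 .$$

*Then $l\le g\le u$, the gradient $\nabla g$ is $2K$-Lipschitz, and*

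$$|g(x+v)-g(x)-\langle\nabla g(x),v\rangle|\le K|v|^2 .$$

*If $g$ takes values in an interval of length $D$, then $|\nabla g|\le2\sqrt{KD}$. Every period of $u$ is a period of $g$.*

Suppose that (1) holds with $r=1$. The *midway function* $f$ is the output of Lemma 2 with

$$K=1,\qquad l=\max(1-\Lambda_1^2,-1),\qquad u=\min(\Lambda_0^2-1,1).$$

Its zero set is closely related to the skin surfaces of Edelsbrunner (1999). It may be singular, but not close to the balls.

**Lemma 3.**

1. *The function $f$ is well defined, $f>0$ on $A_1\oplus1$, $f<0$ on $A_0\oplus1$, and $|\nabla f|\le2\sqrt2$.*
2. *If $\Lambda_0(x)\le1.2$ and $f(x)\ge-0.1$, then $|\nabla f(x)|\ge0.3$.*
3. *For $a\in\{1,1.1\}$, Lemma 2 with $K=800$ yields a function $\chi_a:\mathbb R^d\to[0,1]$ with $|\nabla\chi_a|\le60$. It equals $0$ on $\{\Lambda_0\le a\}$ and $1$ on $\{\Lambda_0\ge a+0.05\}$.*

### 3.2. Smoothing Unions of Cubes

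A union of cubes is a union of intersections of half-spaces. We need a smooth substitute for this formula whose curvature does not depend on the number of cubes. We use the modulus, or reciprocal extremal length, of Duffin (1962).

Let $J$ be countable, and let $\mathcal T$ be a nonempty family of nonempty finite subsets of $J$. Call $p\in[0,\infty)^J$ *admissible* if $\sum_{j\in\tau}p_j\ge1$ for all $\tau\in\mathcal T$. For $y\in\mathbb R^J$ let

$$\operatorname{Mod}(y)=\inf\Big\{\sum_j e^{y_j}p_j^2:\ p\text{ admissible}\Big\}.$$

Given $T>0$, put $J^+=\{j:y_j\ge T\}$ and $J^-=\{j:y_j\le-T\}$, and let $J^0$ consist of the other indices. A set $I\subset J^0$ is *redundant* if, for every $\tau\in\mathcal T$ that misses $J^-$, some $\tau'\in\mathcal T$ is contained in $(\tau\setminus I)\cup J^+$. The empty set is redundant.

The first part of the next lemma rests on the blocking duality of Fulkerson (1971).

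**Lemma 4.** *Suppose that $m=\operatorname{Mod}(y)<\infty$. Then $m\ge(\sum_{j\in\tau}e^{-y_j})^{-1}$ for each $\tau\in\mathcal T$, and there is a probability vector $\theta$ on $J$ with the following properties.*

1. *If $\sup_j|t_j|\le1$, then*
$$\Big|\frac{\operatorname{Mod}(y+t)}{m}-1-\sum_j\theta_jt_j\Big|\le\sum_j\theta_jt_j^2 .$$
2. *Suppose that $\max(m,1/m)\sum_{j\in J^+\cup J^-}e^{-|y_j|}\le\delta<1$. If $I$ is redundant, then $\theta(I\cup J^+\cup J^-)\le3\delta$.*

Fix a mesh $\lambda>0$ and a nonempty set $Z\subset\mathbb Z^d$. Put

$$\mu=10^{-4}d^{-2},\qquad L=8\log(1/\mu),\qquad \kappa=L/\lambda .$$

Note that $L$ is of order $\log d$. Let $J=\{(i,k,s):1\le i\le d,\ k\in\mathbb Z,\ s=\pm1\}$, and define

$$y_{(i,k,s)}(x)=L\Big(\tfrac34-s\big(x_i/\lambda-k\big)\Big),\qquad \tau_z=\{(i,z_i,s):1\le i\le d,\ s=\pm1\}.$$

The coordinates of $y(x)$ indexed by $\tau_z$ are all positive exactly when $x$ lies in the open cube with center $\lambda z$ and side $3\lambda/2$. Take $\mathcal T=\{\tau_z:z\in Z\}$, and define the *cube function*

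$$M(x)=\operatorname{Mod}(y(x)).$$

**Lemma 5.** *The function $M$ is finite, positive and continuous. Moreover:*

1. *If $|x/\lambda-z|_\infty\le1/2$ for some $z\in Z$, then $M(x)>1$. If $|x/\lambda-z|_\infty\ge1$ for all $z\in Z$, then $M(x)<\mu$.*
2. *For each $x$ there is a vector $n$ with $|n|\le1$ such that, for $|v|\le1/\kappa$,*
$$\Big|\frac{M(x+v)}{M(x)}-1-\kappa\langle n,v\rangle\Big|\le\kappa^2|v|^2. \tag{2}$$
3. *If $\mu\le M(x)\le1$, then $|n|\ge1/(2\sqrt d)$, and (2) holds with right side $2|n|\kappa^2|v|^2$.*
4. *Suppose in addition that $Z=\{z:\psi(\lambda z)>0\}$, where $\nabla\psi$ is $K$-Lipschitz. Then*
$$\langle n,\nabla\psi(x)\rangle\ge-\Big(2K\lambda d+\frac{|\nabla\psi(x)|}{100}\Big)|n| .$$

Part 3 is the essential point. The gradient may be small, but the second-order error is then small in the same proportion. This solves (P1).

**Theorem 6.** *If $\operatorname{dist}(A_1,A_0)\ge\gamma$, there is a $\rho$-thick set $\Omega$ with $A_1\subset\Omega$ and $\Omega\cap A_0=\emptyset$, where*

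$$\rho=\frac{c\,\gamma}{\sqrt d\,\log d}.$$

In particular, every set $S$ lies in a $\rho$-thick set that is contained in $S\oplus\gamma$.

### 3.3. From Two Boundaries to One

Cubes alone cannot solve (P2), because the boundary must be tangent to the balls wherever they touch. We therefore join the cube function to the midway function. By scaling, take $r=1$.

---

**The Separation Procedure**

INPUT: sets $A_1,A_0$ at distance at least 2, and a mesh $\lambda\in[\lambda_0/2,\lambda_0]$, where $\lambda_0=10^{-5}/d$.

OUTPUT: an open set $\Omega$.

ALGORITHM:

1. Form the functions $f$, $\chi=\chi_1$ and $\xi=\chi_{1.1}$ of Lemma 3.
2. Let $\eta=10^{-4}$ and $\psi=f+\eta(2\xi-1)$.
3. Let $M$ be the cube function of $Z=\{z\in\mathbb Z^d:\psi(\lambda z)>0\}$.
4. Set $H=e^{\kappa f}+\chi M-1$ and $\Omega=\{H>0\}$.

---

Near $A_0\oplus1$, the cubes lie inside $\{f>0\}$ and the boundary follows the midway surface. Farther away, they cover the midway surface and hide its singularities. Part 4 of Lemma 5 prevents the two gradients from cancelling in between.

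**Theorem 7.** *If $\operatorname{dist}(A_1,A_0)\ge2r$, there is a $\rho$-thick set $\Omega$ with $A_1\oplus r\subset\Omega$ and $\Omega\cap(A_0\oplus r)=\emptyset$, where*

$$\rho=\frac{c\,r}{d\log d}.$$

### 3.4. Robust Classifiers

**Corollary 8.** *Let $\rho=cr/(d\log d)$.*

1. *For every classifier $E$ there is a $\rho$-thick $\Omega$ with $A_i(E)\subset A_i(\Omega)$ for $i=0,1$. Hence $R_r(\Omega)\le R_r(E)$ for every distribution.*
2. *For every distribution, the minimum of $R_r$ over all classifiers is attained by a $\rho$-thick set.*
3. *For $0<t<r$, some $ct/(\sqrt d\log d)$-thick set $\Omega$ satisfies $R_{r-t}(\Omega)\le\min_E R_r(E)$.*

The existence of a minimizer is known (Awasthi, Frank and Mohri 2021; Bungert, García Trillos and Murray 2023). What is new in part 2 is its thickness, which does not depend on the distribution.

### 3.5. Dependence on the Dimension

Call a set *$\ell$-periodic* if it is invariant under $\ell\mathbb Z^d$. Such a set is the same thing as a subset of a flat cubical torus.

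**Theorem 9.**

1. *If $A_1$ and $A_0$ are $\ell$-periodic, then the sets $\Omega$ in Theorems 6 and 7 can be chosen $\ell$-periodic.*
2. *Let $A_1=\ell\mathbb Z^d$ and $A_0=A_1+(\ell/2,\dots,\ell/2)$, and let $\gamma=\ell\sqrt d/2$ be their distance. If an $\ell$-periodic $\rho$-thick set contains $A_1$ and misses $A_0$, then $\rho\le\gamma/\sqrt d$.*

Thus, on these tori, the best thickness that can be guaranteed in (P1) is $\gamma/\sqrt d$, up to a factor of order $\log d$.

Part 2 also restricts methods in $\mathbb R^d$. A rule that commutes with translations turns periodic inputs into periodic outputs. So no such rule has a dimension-free guarantee. This includes every rule built from dilations, erosions, convolutions and pointwise operations.

## 4. Examples

*A stadium.* Let $A_1$ be a line segment and $A_0=\{\Lambda_1\ge2r\}$. Then $A_0\oplus r=\{\Lambda_1>r\}$, so the only open solution of (P2) is $A_1\oplus r$. Its boundary is $C^{1,1}$ but not $C^2$.

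If the two classes have supports $A_1$ and $A_0$, the minimal adversarial risk is zero, and every minimizer has this boundary. So the regularity class in Corollary 8 is the best possible.

*Four cylinders.* In $\mathbb R^2\times\mathbb R^{d-2}$, let $r=1$ and

$$A_1=\{\pm\sqrt2e_1\}\times\mathbb R^{d-2},\qquad A_0=\{\pm\sqrt2e_2\}\times\mathbb R^{d-2}.$$

The equidistant set $\{|x_1|=|x_2|\}$ is singular, which shows why a repair step is needed.

Let $\Omega$ be a $\rho$-thick solution of (P2). The origin lies in a closed $\rho$-ball whose interior is on one side of $\partial\Omega$. Indeed, we may use either the ball centered at the origin or a tangent ball at the nearest boundary point.

Let $b$ be the projection of its center to $\mathbb R^2$, so that $|b|\le\rho$. For $i=1$ or $i=2$, both distances $|b\pm\sqrt2e_i|$ are at least $1+\rho$. Averaging their squares gives $\rho^2+2\ge(1+\rho)^2$, that is, $\rho\le1/2$. So no bound larger than $r/2$ is possible in Theorem 7, in any dimension.

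## 5. Discussion

It is useful to compare Corollary 8 with the result of Bungert, García Trillos and Murray (2023). Their boundary is $C^{1,1/3}$. Ours is $C^{1,1}$, with curvature and separation controlled by $r$ and $d$ alone.

For compact sets, the class $C^{1,1}$ without a quantitative bound already follows from Ilmanen (1993), whose argument uses Sard's theorem to avoid singularities. Effective versions of that step, in the style of Yomdin (1983), typically lose factors that are at least exponential in $d$. The cube function avoids Sard's theorem altogether.

We have not determined the exact dependence on the dimension. For periodic sets there is a logarithmic gap in (P1), and a further factor $\sqrt d$ in (P2). The latter is lost only in part 4 of Lemma 5. In $\mathbb R^d$, we do not know whether a construction that breaks translation symmetry can achieve a dimension-free thickness. Our absolute constants are very small, and we make no claim about efficient computation.

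## 6. Supplementary Material

### 6.1. Proofs

**Proof of Lemma 1.** Each boundary point $x$ of $\{H>0\}$ is a zero of $H$. Put $\nu=w/|w|$. If $v\in B(\rho\nu,\rho)$, then $|v|^2<2\rho\langle\nu,v\rangle$, and so $H(x+v)>0$. Likewise $H(x+v)<0$ for $v\in B(-\rho\nu,\rho)$. $\square$

**Proof of Lemma 2.** Let $U=u+K|x|^2$ and $W=\operatorname{conv}U$. The function $l+K|x|^2$ is a convex minorant of $U$, so $l\le g\le u$.

Since $U-2K|x|^2$ is concave,

$$U(x+v)+U(x-v)\le2U(x)+4K|v|^2 .$$

The value $W(x)$ is the infimum of $\sum_i a_iU(x_i)$ over convex combinations $x=\sum_i a_ix_i$. Translating all the $x_i$ by $\pm v$ shows that $W$ satisfies the same inequality. As $W$ is convex, we obtain

$$|g(x+v)+g(x-v)-2g(x)|\le2K|v|^2 .$$

Thus every mollification of $g$ has Hessian norm at most $2K$. This gives the Lipschitz bound and the Taylor bound.

Taking $v=\nabla g(x)/(2K)$ in the Taylor bound gives $|\nabla g(x)|^2/(4K)\le D$. Finally, convex envelopes commute with translations and with the addition of affine functions. This proves the claim about periods. $\square$

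**Proof of Lemma 3.** For any nonempty set $S$, the function $\operatorname{dist}(x,S)^2-|x|^2$ is an infimum of affine functions and hence is concave. This verifies the convexity hypotheses of Lemma 2 in parts 1 and 3.

*1.* Since $\Lambda_1+\Lambda_0\ge2$, we have $\Lambda_1^2+\Lambda_0^2\ge2$, and so $l\le u$. The signs follow from $l\le f\le u$. The gradient bound follows from $|f|\le1$.

*2.* Let $b$ be a nearest point of $A_0$ to $x$, and put $t=|x-b|$. Evaluating $f$ at $(x+b)/2$ gives

$$f(x)-\frac t2|\nabla f(x)|-\frac{t^2}4\le f\Big(\frac{x+b}2\Big)\le\frac{t^2}4-1 .$$

Hence $t|\nabla f(x)|/2\ge0.9-0.72=0.18$. Since $t\le1.2$, the claim follows.

*3.* Let $D_0$ and $D_1$ be the distance transforms of $\{\Lambda_0\le a\}$ and $\{\Lambda_0\ge a+0.05\}$. Then $D_0+D_1\ge0.05$, so $800(D_0^2+D_1^2)\ge1$. Apply Lemma 2 with $l=\max(1-800D_1^2,0)$ and $u=\min(800D_0^2,1)$. $\square$

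**Proof of Lemma 4.** Call $\sum_je^{y_j}p_j^2$ the energy of $p$. The lower bound on $m$ is the Cauchy–Schwarz inequality applied to $\sum_{j\in\tau}p_j\ge1$.

The admissible vectors of finite energy form a nonempty closed convex subset of a weighted $\ell^2$ space. So there is a minimizer $p$. Put

$$q_j=e^{y_j}p_j/m,\qquad \theta_j=p_jq_j .$$

Then $\sum_j\theta_j=1$. First-order optimality gives

$$\sum_jq_jp_j'\ge1\quad\text{for every admissible }p'\text{ of finite energy}. \tag{3}$$

*1.* Using $p$ as a competitor gives $\operatorname{Mod}(y+t)\le m\sum_j\theta_je^{t_j}$.

For the other direction, note that $e^{-y_j}q_j^2=\theta_j/m$. By (3) and Cauchy–Schwarz, every admissible $p'$ of finite energy satisfies

$$1\le\Big(\sum_je^{y_j+t_j}p_j'^2\Big)\Big(\frac1m\sum_j\theta_je^{-t_j}\Big).$$

Therefore

$$\Big(\sum_j\theta_je^{-t_j}\Big)^{-1}\le\frac{\operatorname{Mod}(y+t)}m\le\sum_j\theta_je^{t_j}.$$

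Now use $e^a\le1+a+a^2$ for $|a|\le1$, and $1/b\ge2-b$ for $b>0$.

*2.* We first show that $q_j\le1$ for all $j$. This is clear if $p_j=0$, and it follows from $\theta_j\le1$ if $p_j\ge1$. Otherwise, set the $j$th coordinate of $p$ to zero and divide the result by $1-p_j$. The new vector is admissible, so (3) gives $1-\theta_j\ge1-p_j$. Thus $q_j\le1$.

It follows that $p_j\le me^{-y_j}$, and so $\sum_{j\in J^+}p_j\le\delta$. Define

$$p'_j=\begin{cases}1,&j\in J^-,\\ p_j/(1-\delta),&j\in J^0\setminus I,\\ 0,&\text{otherwise.}\end{cases}$$

We claim that $p'$ is admissible. The constraint is clear for a set $\tau$ that meets $J^-$. For any other $\tau$, take $\tau'\subset(\tau\setminus I)\cup J^+$. Then $\tau'\setminus J^+$ is contained in $\tau\cap(J^0\setminus I)$, and the sum of $p$ over it is at least $1-\delta$. This proves the claim.

Comparing the energies of $p'$ and $p$ gives

$$1\le\delta+\frac{\theta(J^0\setminus I)}{(1-\delta)^2}.$$

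So $\theta(J^0\setminus I)\ge(1-\delta)^3\ge1-3\delta$. $\square$

**Proof of Lemma 5.** Fix $x$, write $y=y(x)$, and take $T=L/4$, so that $e^{-T}=\mu^2$. For fixed $i$ and $s$, the numbers $y_{(i,k,s)}$ form an arithmetic progression with step $L$. Hence

$$\sum_{j\in J^+\cup J^-}e^{-|y_j|}\le\frac{4d\mu^2}{1-e^{-L}}\le5d\mu^2. \tag{4}$$

Also,

$$y_{(i,k,+1)}+y_{(i,k',-1)}=L\big(\tfrac32+k-k'\big),$$

which has absolute value at least $L/2$. These two facts show that

$$J^0\text{ contains at most one index for each coordinate } i. \tag{5}$$

Taking $k=k'$ shows that each $\tau_z$ contains an index with $y_j\le L$. So the indicator of $\{j:y_j\le L\}$ is admissible, and it has finite energy. Thus $M$ is finite. Positivity follows from Lemma 4, and continuity will follow from (2).

*1.* In the first case $\tau_z\subset J^+$, so $M(x)\ge(2d\mu^2)^{-1}>1$. In the second case every $\tau_z\in\mathcal T$ meets $J^-$. The indicator of $J^-$ is then admissible, and (4) gives $M(x)\le5d\mu^2<\mu$.

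*2.* Take $\theta$ from Lemma 4, and put

$$n=-\sum_{(i,k,s)}\theta_{(i,k,s)}\,s\,e_i,\qquad \Theta_i=\sum_{k,s}\theta_{(i,k,s)} .$$

Moving $x$ by $v$ changes $y_{(i,k,s)}$ by $-\kappa sv_i$. By part 1 of Lemma 4, the left side of (2) is at most

$$\kappa^2\sum_i\Theta_iv_i^2\le\kappa^2|v|^2\max_i\Theta_i . \tag{6}$$

This proves (2), since $\Theta_i\le1$.

*3.* By (4), part 2 of Lemma 4 applies with $\delta=5d\mu=5\cdot10^{-4}/d$. Write $n=n^0+n'$, where $n^0$ is the contribution of $J^0$. Then $|n'|\le3\delta$.

By (5), there is no cancellation within $n^0$, so its $\ell^1$ norm is at least $1-3\delta$. Therefore

$$|n|\ge\frac{1-3\delta}{\sqrt d}-3\delta\ge\frac1{2\sqrt d}.$$

Furthermore, $\Theta_i\le|n_i^0|+3\delta\le|n|+6\delta\le2|n|$. Substitute this into (6).

*4.* Let

$$I=\{(i,k,s)\in J^0:\ s\,\partial_i\psi(x)>K\lambda\sqrt d\}.$$

We show that $I$ is redundant. Suppose that $z\in Z$ and that $\tau_z$ misses $J^-$. Then $|x/\lambda-z|_\infty<1$.

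For each $(i,z_i,s)\in\tau_z\cap I$ we have $1/2<s(x_i/\lambda-z_i)<1$. Replace $z_i$ by $z_i+s$ in all these coordinates, and call the result $z'$. In each changed coordinate, $|x_i/\lambda-z_i'|<1/2$, so both of the corresponding indices of $\tau_{z'}$ lie in $J^+$. Hence $\tau_{z'}\subset(\tau_z\setminus I)\cup J^+$.

The segment from $\lambda z$ to $\lambda z'$ stays within distance $\lambda\sqrt d$ of $x$. On this segment, $s\,\partial_i\psi>0$ for every changed coordinate. So $\psi(\lambda z')\ge\psi(\lambda z)>0$, and $z'\in Z$. Thus $I$ is redundant.

By Lemma 4, the indices outside $J^0\setminus I$ have total weight at most $3\delta$. Consequently,

$$\langle n,\nabla\psi(x)\rangle\ge-K\lambda\sqrt d-3\delta|\nabla\psi(x)| .$$

The claim follows from $1\le2\sqrt d\,|n|$ and $6\delta\sqrt d\le1/100$. $\square$

**Proof of Theorem 6.** Let $\lambda_0=\gamma/(2\sqrt d)$, and take any $\lambda\in[\lambda_0/2,\lambda_0]$. Define

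$$Z=\{z\in\mathbb Z^d:\ |a/\lambda-z|_\infty\le1/2\text{ for some }a\in A_1\},\qquad \Omega=\{M>1\}.$$

By part 1 of Lemma 5, $A_1\subset\Omega$. By the same part, every point of $\Omega$ is within $\tfrac32\lambda\sqrt d<\gamma$ of $A_1$. So $\Omega$ misses $A_0$.

Suppose that $M(x)=1$, and put $w=\kappa n$. By part 3 of Lemma 5, $w\neq0$ and

$$|M(x+v)-1-\langle w,v\rangle|\le2\kappa|w||v|^2\qquad\text{for }|v|\le1/\kappa .$$

Lemma 1 applies with $\rho=1/(4\kappa)\ge\gamma/(16L\sqrt d)$. $\square$

**Proof of Theorem 7.** Take $r=1$ and use the Separation Procedure. By Lemmas 2 and 3,

$$|\nabla\psi-\nabla f|\le0.012,\qquad|\nabla\psi|\le3,\qquad\nabla\psi\text{ is }3\text{-Lipschitz}. \tag{7}$$

The choice of $\lambda$ gives

$$3\lambda\sqrt d<\eta/2,\qquad\kappa\ge10^5,\qquad e^{-\kappa\eta/2}\le\mu. \tag{8}$$

The set $Z$ is nonempty because $f=1$ on $A_1$.

On $A_1\oplus1$ we have $f>0$, and so $H>0$. On $A_0\oplus1$ we have $f<0$ and $\chi=0$, and so $H<0$. It remains to prove thickness.

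Fix a zero $x$ of $H$. Write $\alpha=e^{\kappa f(x)}$ and $m=M(x)$, and let $n$ be the vector of Lemma 5. Then

$$\alpha+\chi(x)m=1,\qquad f(x)\le0 .$$

We first claim that

$$f(x)\ge-\eta/2\quad\Longrightarrow\quad|\nabla f(x)|\ge0.3. \tag{9}$$

Suppose that $f(x)\ge-\eta/2$ and $\Lambda_0(x)>1.2$. Then $\chi(x)=1$ and $\psi(x)=f(x)+\eta\ge\eta/2$. By (7) and (8), a nearest point of $\mathbb Z^d$ to $x/\lambda$ belongs to $Z$. Part 1 of Lemma 5 gives $m>1$, a contradiction. So $\Lambda_0(x)\le1.2$, and (9) follows from part 2 of Lemma 3.

From now on let $|v|\le1/(4\kappa)$. The number $a=\kappa(f(x+v)-f(x))$ satisfies $|a|\le3\kappa|v|\le1$. Since $|e^a-1-a|\le a^2$, Lemma 2 gives

$$\big|e^{\kappa f(x+v)}-\alpha-\alpha\kappa\langle\nabla f(x),v\rangle\big|\le10\alpha\kappa^2|v|^2. \tag{10}$$

In each of the cases below we find $w\ne0$ such that

$$|H(x+v)-\langle w,v\rangle|\le110\,\kappa|w||v|^2. \tag{11}$$

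*Case 1: $m<\mu$.* Here $\alpha\ge1-\mu$. By (8) we have $f(x)\ge-\eta/2$, and so $|\nabla f(x)|\ge0.3$ by (9). Put

$$w=\kappa\alpha\nabla f(x)+m\big(\kappa\chi(x)n+\nabla\chi(x)\big).$$

Since $|\nabla\chi|\le60\le\kappa$, we have $|w|\ge\kappa(0.3\alpha-2\mu)\ge\kappa/10$.

Multiply the expansion (2) by the Taylor expansion of $\chi$. This shows that the first-order expansion of $\chi M$ at $x$ has error at most $3m\kappa^2|v|^2$. Together with (10), the left side of (11) is at most $11\kappa^2|v|^2$. So (11) holds.

*Case 2: $m\ge\mu$.* By part 1 of Lemma 5, there is $z\in Z$ with $|x-\lambda z|<\lambda\sqrt d$. Hence $\psi(x)>-\eta/2$.

If $\Lambda_0(x)\le1.1$, then $\psi(x)=f(x)-\eta\le-\eta$, which is impossible. So $\Lambda_0(x)>1.1$, and $\chi=1$ on $B(x,0.05)$. In particular $m=1-\alpha\le1$, and parts 3 and 4 of Lemma 5 apply.

Put $w=\kappa(\alpha\nabla f(x)+mn)$. By (10) and part 3 of Lemma 5,

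$$|H(x+v)-\langle w,v\rangle|\le\big(10\alpha+2m|n|\big)\kappa^2|v|^2. \tag{12}$$

Suppose first that $f(x)<-\eta/2$. Then $\alpha\le\mu$ and $m|n|\ge1/(4\sqrt d)$, so $\alpha\le m|n|/100$. It follows that $|w|\ge\kappa m|n|/2$. The right side of (12) is at most $6\kappa|w||v|^2$, which gives (11).

Suppose next that $f(x)\ge-\eta/2$. By (7), (9) and part 4 of Lemma 5,

$$\langle n,\nabla f(x)\rangle\ge-(6\lambda d+0.03+0.012)\,|n|\ge-\tfrac12|n|\,|\nabla f(x)| .$$

If two vectors satisfy $\langle b,b'\rangle\ge-\frac12|b||b'|$, then $|b+b'|\ge\frac12(|b|+|b'|)$. Therefore

$$|w|\ge\kappa\big(0.15\alpha+\tfrac12m|n|\big).$$

The right side of (12) is at most $70\kappa|w||v|^2$, which again gives (11).

Lemma 1 now applies with

$$\rho=\frac1{220\kappa}\ge\frac{10^{-5}}{440\,dL}.\qquad\square$$

**Proof of Corollary 8.**

*1.* Apply Theorem 7 to $A_1(E)$ and $A_0(E)$.

*2.* Let $E_k$ be a minimizing sequence. Every sequence of closed subsets of $\mathbb R^d$ has a subsequence that converges in the sense of Kuratowski. So we may assume that $A_i(E_k)$ converges to a closed, possibly empty, set $A_i$ for $i=0,1$. The limits satisfy (1).

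A point that lies in $A_i(E_k)$ for infinitely many $k$ lies in $A_i$. By Fatou's lemma,

$$\mathbb P(X\notin A_Y)\le\liminf_kR_r(E_k).$$

Theorem 7, applied to $A_1$ and $A_0$, gives a $\rho$-thick set $\Omega$ with $A_i\subset A_i(\Omega)$ for $i=0,1$. Thus $\Omega$ is a minimizer.

*3.* Let $E$ be a minimizer. The sets $A_1(E)\oplus(r-t)$ and $A_0(E)\oplus(r-t)$ are at distance at least $2t$. Apply Theorem 6 to them. $\square$

**Proof of Theorem 9.**

*1.* Every point is within $\ell\sqrt d/2$ of $A_1$, so $\ell\ge2\operatorname{dist}(A_1,A_0)/\sqrt d$. In both constructions, therefore, $\ell\ge\lambda_0$. Choose $\lambda=\ell/\lceil\ell/\lambda_0\rceil$, which lies in $[\lambda_0/2,\lambda_0]$.

The functions $f$, $\chi$ and $\xi$ are $\ell$-periodic by Lemma 2. In both constructions $Z$ is invariant under $(\ell/\lambda)\mathbb Z^d$. Translating $x$ by a period only relabels $J$ and $\mathcal T$, so $M$ is $\ell$-periodic. Hence so is $\Omega$.

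*2.* Let $\Omega$ be such a set, and let $S$ be its closure. Since $\Omega$ has a boundary point, it has an exterior ball, and so $S\ne\mathbb R^d$.

Suppose that $0<\operatorname{dist}(x,S)=t<\rho$, and let $b\in\partial\Omega$ be a nearest point of $S$ to $x$. The ball $B(x,t)$ is disjoint from the interior tangent ball at $b$, so $x=b-t\nu$. The closure of $B(x,t)$, apart from $b$, then lies in the exterior tangent ball. So $b$ is the only nearest point.

It follows that the nearest point projection $\pi$ onto $S$ is continuous on $S\oplus\rho$. It also commutes with translations by $\ell\mathbb Z^d$.

Now suppose that $\rho>\ell/2$. Choose a point $\varphi_0\in S$, and define maps $\varphi_k:\mathbb R^k\to S$ recursively by

$$\varphi_{k+1}(u,t)=\pi\big(\varphi_k(u)+te_{k+1}\big).$$

Because $S$ is periodic, the argument of $\pi$ is within $\ell/2$ of $S$. So these maps are well defined and continuous.

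By induction, $\varphi_d(u+\ell z)=\varphi_d(u)+\ell z$ for all $z\in\mathbb Z^d$. Hence $\varphi_d(u)-u$ is bounded. For any $b\in\mathbb R^d$, Brouwer's theorem gives a fixed point of the bounded map $u\mapsto b+u-\varphi_d(u)$. Thus $\varphi_d$ is onto $\mathbb R^d$, which contradicts $S\ne\mathbb R^d$. We conclude that $\rho\le\ell/2=\gamma/\sqrt d$. $\square$
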